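\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\title[Optimal Hardy--Sobolev inequalities of every order]{Optimal Hardy--Sobolev inequalities of every order and exponent on compact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed Riemannian manifold $(M,g)$ of dimension $n$, for every integer $k\geq1$, every $1<p<n/k$ and every $0\le s<kp$, we prove that
\[
\left(\int_M\frac{|u|^q}{d_g(x,x_0)^s}\,dv_g\right)^{\frac\theta q}
\le\left(K\int_M|\Delta_g^{k/2}u|^p\,dv_g\right)^{\frac\theta p}+B\|u\|^\theta_{H^p_{k-1}},
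\]
where $q=p(n-s)/(n-kp)$, $\theta=\min\{p,2\}$, and $K$ is the best Euclidean constant. Jaber's theorem is the case $k=1$, $p=2$. The inequality follows from a stronger one whose remainder contains no derivative. For $k=1$ and a remainder in any subcritical Lebesgue space, we find exactly which powers $\theta$ are admissible on all closed manifolds.
\end{abstract}

\maketitle

Throughout, $(M,g)$ is a smooth, connected, closed Riemannian manifold of dimension $n\geq2$, with distance $d_g$, and $x_0$ is a point of $M$. We fix an integer $k\geq1$ and real numbers $1<p<n/k$ and $0\le s<kp$, and we set
\[
a=\frac{n-kp}{p},\qquad q=\frac{n-s}{a},\qquad p^\star=\frac na,\qquad\text{so that } p<q\le p^\star .
\]
We write $H_k^p(M)$ for the space of functions with $k$ derivatives in $L^p$, and $\|u\|_{q,s}^q=\int_M|u|^qd_g(\cdot,x_0)^{-s}dv_g$. The symbol $D_g^k$ stands for either of the operators $\nabla_g^k$ and $\Delta_g^{k/2}$, where $\Delta_g^{k/2}$ means $\nabla_g\Delta_g^{(k-1)/2}$ for odd $k$. Its Euclidean counterpart is $D^k$. Let $K$ be the least constant such that
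\begin{equation}\label{eucl}
\left(\int_{\R^n}\frac{|v|^q}{|x|^s}\,dx\right)^{\frac pq}\le K\int_{\R^n}|D^kv|^p\,dx\qquad\text{for all }v\in C_c^\infty(\R^n).
\end{equation}
It is finite by the inequalities of H\"older, Hardy, Sobolev and Calder\'on--Zygmund.

Concentrating a test function at $x_0$ shows that $K$ cannot be lowered in any of the inequalities below. The problem is whether $K$ itself can be used on $M$. Jaber \cite{Jaber} proved that it can when $k=1$, $p=2$ and $0<s<2$. We show that this is always so.

\begin{theorem}\label{th1}
Let $k\geq1$, $1<p<n/k$, $0\le s<kp$ and $\theta=\min\{p,2\}$. There exists $B>0$ such that
\[
\|u\|_{q,s}^\theta\le K^{\frac\theta p}\|D_g^ku\|_p^\theta+B\|u\|_{H^p_{k-1}}^\theta\qquad\text{for all }u\in H_k^p(M).
\]
\end{theorem}

We deduce this from an inequality that has the power $p$ for every $p$ and no derivative in its remainder. When $s>0$, it also shows that the coefficient $K$ is needed only at the point $x_0$.

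\begin{theorem}\label{th2}
Let $k\geq1$ and $1<p<n/k$. If $0<s<kp$, then for every $\Lambda\geq0$ there exists $B>0$ such that, for all $u\in H_k^p(M)$,
\begin{equation}\label{main+}
\|u\|_{q,s}^p\le K\int_M\frac{|D_g^ku|^p}{1+\Lambda d_g(x,x_0)^2}\,dv_g+B\int_M d_g(x,x_0)^{2-kp}|u|^p\,dv_g .
\end{equation}
If $s=0$, there exists $B>0$ such that, for all $u\in H_k^p(M)$,
\[
\|u\|_{p^\star}^p\le K\int_M|D_g^ku|^p\,dv_g+B\sup_{y\in M}\int_M d_g(x,y)^{2-kp}|u|^p\,dv_g .
\]
\end{theorem}

\medskip\noindent The theorem of \cite{Jaber} is \eqref{main+} with $k=1$, $p=2$, $\Lambda=0$. For $s=0$, Theorem \ref{th1} was known in two families of cases. The case $k=1$, conjectured by Aubin \cite{Aubin}, is due to Hebey--Vaugon \cite{HV} for $p=2$, and to Druet \cite{Druet} and Aubin--Li \cite{AL} for all $p$. The case $p=2$ is due to Hebey \cite{Hebey} for $k=2$, and to Carletti \cite{Carletti} and Zeitler \cite{Zeitler} for all $k$. For $k=2$, $p\neq2$ and $s=0$, Biezuner--Montenegro \cite{BM} obtained the constant $K+\epsilon$. For $s>0$, later work deals with the second best constant \cite{CA} and with compactness \cite{CAM} when $(k,p)=(1,2)$, and with the first-order $L^p$ problem \cite{CL}. To our knowledge, Theorem \ref{th1} is new for every $k\geq2$ as soon as $p\ne2$ or $s>0$. This includes the unweighted Sobolev inequality.

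\medskip\noindent For $k=1$ we can optimize both the power and the remainder. Given $1\le m<p^\star$ and $\theta>0$, consider the assertion that, for some $B>0$,
\begin{equation}\label{power}
\|u\|_{q,s}^\theta\le K^{\frac\theta p}\|\nabla u\|_p^\theta+B\|u\|_m^\theta\qquad\text{for all }u\in H_1^p(M).
\end{equation}
Put $\gamma=\frac{n-p}{p-1}$, $\sigma=\frac nm-\frac{n-p}p>0$, $m_0=\frac n\gamma$, and
\[
\Theta=\begin{cases}
\min\left\{q,\dfrac n{m\sigma},\dfrac2\sigma\right\}&\text{if }m\geq m_0,\\[2mm]
p&\text{if }m<m_0\text{ and }\gamma\le2,\\[1mm]
\dfrac{2p\gamma}{2\gamma+p\sigma(\gamma-2)}&\text{if }m<m_0\text{ and }\gamma>2.
\end{cases}
\]
We call the parameters \emph{exceptional} if $\gamma=2$ and either $m<m_0$ or $m=m_0>p$. In that case $\Theta=p$.

\begin{theorem}\label{th3}
Let $k=1$, $1<p<n$, $0\le s<p$ and $1\le m<p^\star$. Then \eqref{power} holds for $0<\theta<\Theta$, and it holds for $\theta=\Theta$ if the parameters are not exceptional. If $\Scal_g(x_0)>0$, it fails in all other cases.
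\end{theorem}

\medskip\noindent When $M$ is the round sphere, $s=0$ and $m=p$, this classification is a recent theorem of Zhou--Zou \cite{ZZ}. For $s=0$, part of the range was obtained on general manifolds in \cite{AL}, and the obstruction coming from scalar curvature goes back to Druet \cite{Druet98}. For $p=\theta=2$, Theorem \ref{th3} says that the remainder $\|u\|_2^2$ of \cite{Jaber} can be replaced by $\|u\|_1^2$ when $n=3$. It cannot be replaced by any $\|u\|_m^2$ with $m<2$ when $n\geq4$ and $\Scal_g(x_0)>0$. We do not determine the largest power when $k\geq2$.

\medskip\noindent As in \cite{Druet,Jaber}, we prove Theorem \ref{th2} by applying \eqref{eucl} to a cut-off of $u$ in normal coordinates. Those papers control the errors through the Euler--Lagrange equation and a pointwise bound on $d_g^{\,a}u$. We use a cut-off with a nondegenerate maximum instead. It removes enough energy to absorb the curvature errors, and the pointwise bound is then needed only outside a set of small mass. Neither the equation nor the form of the Euclidean extremals is used. Section \ref{sec:loc} contains this localization. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{sec:main}, and Theorem \ref{th3} in Section \ref{sec:power}.

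\section{Localization around a point}\label{sec:loc}

We shall use the standard Sobolev, elliptic and Hardy estimates
\begin{gather}
\|u\|_{p^\star}\le C\|u\|_{H_k^p},\qquad \|u\|_{H_k^p}\le C\left(\|D_g^ku\|_p+\|u\|_p\right),\label{ell}\\
\int_Md_g(\cdot,y)^{-jp}|u|^p\,dv_g\le C\|u\|_{H_j^p}^p\qquad(0\le j\le k,\ y\in M).\label{hardy}
\end{gather}
Balls in $M$ or $\R^n$ are written $\B_R(z)$, and $\B_R=\B_R(0)\subset\R^n$. Fix $r_0\in(0,1)$ with $4r_0$ less than the injectivity radius. For $y\in M$, $\delta\in(0,r_0]$ and $u\in C^\infty(M)$, set
\[
r=d_g(\cdot,y),\qquad\omega=\min\left\{1,\frac{r^2}{\delta^2}\right\},\qquad N=\sum_{j=0}^{k-1}r^{j-k}|\nabla_g^ju|,
\]
\[
X=\int_M\omega|D_g^ku|^p\,dv_g,\qquad Y=\int_M\omega\frac{|u|^p}{r^{kp}}\,dv_g,\qquad Z=\int_M\omega\frac{|u|^q}{r^s}\,dv_g .
\]
In this section, all constants are independent of $u$, $y$ and $\delta$.

\begin{lemma}\label{weighted}
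For every $\epsilon>0$,
\begin{gather}
\int_M\omega|\nabla_g^ku|^p\,dv_g+\|\omega^{1/p}u\|_{p^\star}^p\le C(X+Y),\label{w1}\\
\int_M\omega N^p\,dv_g\le\epsilon X+C_\epsilon Y.\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\rho_l=2^{-l}r_0$. Put $A_0=\{r\geq r_0\}$, $A_0'=\{r>r_0/2\}$ and, for $l\geq1$,
\[
A_l=\{\rho_l\le r<2\rho_l\},\qquad A_l'=\{\rho_l/2<r<4\rho_l\}.
\]
For $l\geq1$, the rescaled metrics $(\exp_y^*g)(\rho_l\,\cdot)$ on $\{1/2<|x|<4\}$ are uniformly positive and bounded in every $C^j$. The principal symbol of $D_g^k$ is injective. The interior $L^p$ estimate and the Sobolev inequality on a fixed annulus therefore give, after scaling back,
\[
\sum_{j\le k}\rho_l^{(j-k)p}\int_{A_l}|\nabla_g^ju|^p\,dv_g+\|u\|_{L^{p^\star}(A_l)}^p\le C\int_{A_l'}\left(|D_g^ku|^p+\rho_l^{-kp}|u|^p\right)dv_g .
\]
Interpolation of the intermediate derivatives then gives
\[
\sum_{j<k}\rho_l^{(j-k)p}\int_{A_l}|\nabla_g^ju|^p\,dv_g\le\int_{A_l'}\left(\epsilon|D_g^ku|^p+C_\epsilon\rho_l^{-kp}|u|^p\right)dv_g .
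\]
Both estimates also hold for $l=0$. To see this, fix a finite cover of $M$ by balls of radius $r_0/8$, and note that the double of a ball meeting $A_0$ lies in $A_0'$.

On $A_l'$, the functions $r$ and $\omega$ are uniformly comparable to $\rho_l$ and $\omega_l=\min\{1,\rho_l^2/\delta^2\}$. The sets $A_l'$ have bounded overlap. We multiply by $\omega_l$ and sum over $l$, using the subadditivity of $t\mapsto t^{p/p^\star}$ for the $L^{p^\star}$ term. After renaming $\epsilon$, this is the lemma.
\end{proof}

Let $\chi(x)=\exp\left(-|x|^2/(1-|x|^2)\right)$ for $|x|<1$, and $\chi(x)=0$ otherwise. This function is smooth, and $\chi(x)\le1-|x|^2$ on $\B_1$.

\begin{proposition}\label{loc}
For every $\epsilon\in(0,1)$ there is $\delta_\epsilon\in(0,r_0]$ such that, for $\delta\le\delta_\epsilon$, the function $v(x)=\chi(x/\delta)\,u(\exp_yx)$ satisfies
\begin{align}
\int_{\R^n}|D^kv|^p\,dx&\le\int_M|D_g^ku|^p\,dv_g-(1-\epsilon)X+C_\epsilon Y,\label{loc1}\\
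\int_{\R^n}\frac{|v|^q}{|x|^s}\,dx&\geq\int_M\frac{|u|^q}{r^s}\,dv_g-CZ.\label{loc2}
\end{align}
\end{proposition}

\begin{proof}
We work on $\B_\delta$ in normal coordinates at $y$. There $r=|x|\le1$ and $r^2=\delta^2\omega$. Since $\chi(0)=1$ and $\nabla\chi(0)=0$, the function $\phi=\chi(\cdot/\delta)$ satisfies
\begin{equation}\label{phi}
1-C\omega\le\phi\le1-\omega,\qquad|\partial^j\phi|\le C\omega r^{-j}\quad(1\le j\le k).
\end{equation}
The metric differs from the Euclidean one by $O(r^2)$, its first derivatives are $O(r)$, and its higher derivatives are bounded. Hence $dx=J\,dv_g$ with $J=1+O(r^2)$. Moreover, the coefficients of $D_g^k-D^k$ are $O(r^2)$ in order $k$, $O(r)$ in order $k-1$, and bounded in lower orders. Since $r^{j-k}|\partial^ju|\le CN$ for $j<k$, we get
\[
|D^ku|\le|D_g^ku|+Cr^2\left(|\nabla_g^ku|+N\right).
\]
The norm on the left is Euclidean, and those on the right are taken with respect to $g$. By Leibniz's rule and \eqref{phi}, $|D^kv|\le(1-\omega)|D^ku|+C\omega N$. Therefore
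\[
J^{1/p}|D^kv|\le(1-\omega)|D_g^ku|+\omega\cdot C\left(\delta^2|\nabla_g^ku|+N\right).
\]
The right-hand side is a convex combination, so
\[
J|D^kv|^p\le(1-\omega)|D_g^ku|^p+C\omega\left(\delta^{2p}|\nabla_g^ku|^p+N^p\right).
\]
We integrate against $dv_g$ and apply Lemma \ref{weighted}. The last term contributes at most $(C\delta^{2p}+\epsilon/2)X+C_\epsilon Y$, which proves \eqref{loc1} for small $\delta$. Finally, $J\phi^q\geq1-C\omega$ in the ball and $\omega=1$ outside it. This proves \eqref{loc2}.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec:main}

We begin with Theorem \ref{th2}. Let $\cR(u)$ be the quantity that multiplies $B$ in its statement. Put $h=(1+\Lambda d_g(\cdot,x_0)^2)^{-1}$, with $\Lambda=0$ when $s=0$. By \eqref{ell}, \eqref{hardy} and H\"older's inequality, all the terms in the theorem are continuous on $H_k^p(M)$. If it is false, there are therefore $u_i\in C^\infty(M)$ with
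\begin{equation}\label{contra}
\|u_i\|_{q,s}=1,\qquad K\int_Mh|D_g^ku_i|^p\,dv_g+i\,\cR(u_i)<1 .
\end{equation}
We pass to subsequences freely.

\step{2.1} The sequence $(u_i)$ is bounded in $H_k^p(M)$ and tends to $0$ in $H_{k-1}^p(M)$.

\begin{proof}
For small $\eta>0$, H\"older's inequality on $\B_\eta(x_0)$ gives
\[
\|u_i\|_p\le C\eta^k\|u_i\|_{p^\star}+C_\eta\cR(u_i)^{1/p}.
\]
Since $\min h>0$, the bound in $H_k^p$ follows from \eqref{ell} and \eqref{contra}. Since $\cR(u_i)\to0$ and $\eta$ is arbitrary, $u_i\to0$ in $L^p$. Rellich's theorem completes the proof.
\end{proof}

\step{2.2} There are points $y_i\in M$, equal to $x_0$ if $s>0$, such that the sets $\Omega_{i,L}=\{|u_i|>L\,d_g(\cdot,y_i)^{-a}\}$ satisfy
\[
\zeta(L):=L^{q-p^\star}\limsup_{i\to\infty}\left(\int_{\Omega_{i,L}}|u_i|^{p^\star}dv_g\right)^{1-\frac p{p^\star}}\longrightarrow0\qquad\text{as }L\to\infty.
\]

\begin{proof}
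If $s>0$, then $q<p^\star$, and the assertion follows from Step 2.1.

Let $s=0$, so that $q=p^\star$. We may assume that $|u_i|^qdv_g\rightharpoonup\nu$ and $K|D_g^ku_i|^pdv_g\rightharpoonup\lambda$ as measures, with $\lambda(M)\le1=\nu(M)$. For smooth $\varphi$, Step 2.1 and \eqref{ell} applied to $\varphi u_i$ give $(\int|\varphi|^qd\nu)^{p/q}\le C\int|\varphi|^pd\lambda$. By Lemma \ref{atoms} in the Appendix, $\nu$ is purely atomic.

Apply Proposition \ref{loc} to $u_i$ at a fixed point $y=z$, and call the resulting functions $v_i$. Since $Y\le\delta^{-2}\cR(u_i)\to0$, inequalities \eqref{eucl} and \eqref{loc1} give
\[
\nu(\{z\})^{p/q}\le\int_M\left(1-(1-\epsilon)\omega\right)d\lambda\le\lambda(\B_\delta(z))+\epsilon .
\]
Let $\delta\to0$ and then $\epsilon\to0$. Summing over the atoms, we find $\sum_z\nu(\{z\})^{p/q}\le1=\sum_z\nu(\{z\})$. As $p<q$, the measure $\nu$ is the Dirac mass at a single point $z$.

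Now take this $z$, $\epsilon=1/2$ and $\delta=\delta_{1/2}$. The measures $|v_i|^qdx$ converge to the Dirac mass at $0$, and $K\|D^kv_i\|_p^p\to1$ by \eqref{eucl} and \eqref{loc1}. By Lemma \ref{lions} in the Appendix, there are $z_i\in\R^n$ and $\mu_i>0$ such that
\[
V_i:=\mu_i^av_i(z_i+\mu_i\,\cdot)\to V\qquad\text{in }L^q(\R^n)\text{ and a.e.}
\]
If $\mu_i$ were bounded below along a subsequence, $|v_i|^q$ would be equi-integrable along it. Hence $\mu_i\to0$. For a large fixed $R$, the ball $\B_{R\mu_i}(z_i)$ carries at least half of the mass of $|v_i|^q$, so $z_i\to0$.

Set $y_i=\exp_z(z_i)$. On $\B_{\delta/2}$ we have $\chi(x/\delta)\geq c$ and $d_g(\exp_zx,y_i)\le C|x-z_i|$, for some $c,C>0$. The mass of $|u_i|^q$ outside $\B_{\delta/2}(z)$ tends to $0$. Thus, for some $c'>0$,
\begin{align*}
\limsup_{i\to\infty}\int_{\Omega_{i,L}}|u_i|^q\,dv_g&\le C\limsup_{i\to\infty}\int_{\{|V_i|>c'L|x|^{-a}\}}|V_i|^q\,dx\\
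&\le C\int_{\{|V|\geq c'L|x|^{-a}\}}|V|^q\,dx .
\end{align*}
The last integral tends to $0$ as $L\to\infty$, by dominated convergence.
\end{proof}

\step{2.3} We reach a contradiction. Let $2\epsilon=\min\{1/2,\min h\}$, and fix $\delta\le\delta_\epsilon$ with $\Lambda\delta^2\le1/2$. We use the notation of Section \ref{sec:loc} with $u=u_i$ and $y=y_i$. Considering the regions $r\le\delta$ and $r\geq\delta$ separately, we see that $1-(1-2\epsilon)\omega\le h$. Since $t^{p/q}\geq\min\{t,1\}$, Proposition \ref{loc} and \eqref{eucl} give
\begin{equation}\label{key}
1\le K\int_Mh|D_g^ku_i|^p\,dv_g-\epsilon KX+CY+CZ .
\end{equation}
We have $a(q-p)=kp-s$ and $a(p^\star-q)=s$. Hence
\[
\frac{|u_i|^q}{r^s}\le L^{q-p}\frac{|u_i|^p}{r^{kp}}\ \text{ outside }\Omega_{i,L},\qquad\frac{|u_i|^q}{r^s}\le L^{q-p^\star}|u_i|^{p^\star}\ \text{ on }\Omega_{i,L}.
\]
By H\"older's inequality and \eqref{w1},
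\begin{align*}
Z&\le L^{q-p}Y+L^{q-p^\star}\left(\int_{\Omega_{i,L}}|u_i|^{p^\star}dv_g\right)^{1-\frac p{p^\star}}\|\omega^{1/p}u_i\|_{p^\star}^p\\
&\le L^{q-p}Y+C\left(\zeta(L)+o(1)\right)(X+Y).
\end{align*}
By Step 2.2 we can fix $L$ such that, for large $i$, the term $CZ$ in \eqref{key} is at most $\epsilon KX+C'Y$. Since $Y\le\delta^{-2}\cR(u_i)$, we obtain
\[
1\le K\int_Mh|D_g^ku_i|^p\,dv_g+C''\cR(u_i),
\]
with $C''$ independent of $i$. This contradicts \eqref{contra} and proves Theorem \ref{th2}.\qed

\medskip\noindent{\bf Proof of Theorem \ref{th1}.} Normalize $\|u\|_{q,s}=1$. Taking $B\geq1$, we may assume that $K\|D_g^ku\|_p^p\le1$ and $\|u\|_{H_{k-1}^p}\le1$. Then $\|u\|_{H_k^p}\le C$ by \eqref{ell}. For any $y\in M$ and $r=d_g(\cdot,y)$, the condition $\theta\le2$ gives
\[
r^{2-kp}\le Cr^{\theta-kp}=C\left(r^{-(k-1)p}\right)^{\theta/p}\left(r^{-kp}\right)^{1-\theta/p}.
\]
Since $\theta\le p$, H\"older's inequality and \eqref{hardy} give $\cR(u)\le C\|u\|_{H_{k-1}^p}^\theta$. By Theorem \ref{th2} with $\Lambda=0$,
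\[
1\le K\|D_g^ku\|_p^p+C\|u\|_{H_{k-1}^p}^\theta\le\left(K\|D_g^ku\|_p^p\right)^{\theta/p}+C\|u\|_{H_{k-1}^p}^\theta .
\]
This is Theorem \ref{th1}.\qed

\section{Proof of Theorem \ref{th3}}\label{sec:power}

Here $k=1$ and $p'=p/(p-1)$. We note that $\gamma=ap'=a+\gamma/p$, and that $m\geq m_0$ if and only if $\sigma\le\gamma/p$.

We first prove the inequalities. By homogeneity and density, it suffices to consider a positive Morse function $u$ with
\[
\|u\|_{q,s}=1,\qquad\alpha:=1-K\|\nabla u\|_p^p>0,\qquad t:=\|u\|_m\le t_0,
\]
where $t_0\le1$ is a small constant, and to show that $\alpha\le Ct^\theta$. Indeed, $1-(1-\alpha)^{\theta/p}\le C\alpha$, and the case $t>t_0$ is covered by taking $B\geq t_0^{-\theta}$.

We use a small radius $\rho$, independent of $u$, which is decreased finitely many times. The number $t_0$ is chosen last. Constants $C$ depend neither on $u$ nor on $\rho$, unless a subscript says so.

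\step{3.1} We reduce to a radial function on $\R^n$. Truncation and symmetrization are combined in a similar way in \cite{MNQ,ZZ}. We use the following form of the isoperimetric comparison for small volumes \cite{MJ,DruetIso}: for small $R$, every smooth domain in $M$ of volume $|\B_R|$ has boundary area at least $(1-CR^2)|\partial\B_R|$.

Let $u^\#$ be the radial nonincreasing rearrangement of $u$ on the Euclidean ball $M^\#$ of the same volume as $M$. Put
\[
c=t\,|\B_\rho|^{-1/m},\qquad v=(u^\#-c)_+ .
\]
Since $u^\#(R)^m|\B_R|\le t^m$, the function $v$ vanishes for $|x|\geq\rho$. The coarea proof of the P\'olya--Szeg\H{o} inequality, with the isoperimetric bound above, shows that $v$ is Lipschitz and that
\begin{equation}\label{PS}
K\int_{\R^n}(1-C|x|^2)|\nabla v|^p\,dx\le1-\alpha .
\end{equation}
The volume of $\B_R(x_0)$ is at most $(1+CR^2)|\B_R|$. The rearrangement of $d_g(\cdot,x_0)^{-s}$ is therefore at most $(1+C|x|^2)|x|^{-s}$, and the Hardy--Littlewood inequality gives
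\begin{equation}\label{HL}
1\le\int_{M^\#}(v+c)^q(1+C|x|^2)|x|^{-s}\,dx .
\end{equation}
Define
\begin{gather*}
E(R)=\int_{|x|>R}|\nabla v|^p\,dx,\qquad F(R)=\int_{\B_R}\frac{v^{q-1}}{|x|^s}\,dx,\qquad H(R)=R^{n-p}v(R)^p,\\
W=\int_{\R^n}|x|^2|\nabla v|^p\,dx=2\int_0^\rho E(R)R\,dR,\qquad T=(KE(0))^{\frac qp}-\int_{\R^n}\frac{v^q}{|x|^s}\,dx .
\end{gather*}
Then $T\geq0$ by \eqref{eucl}, and $KE(0)\le2$ by \eqref{PS}. H\"older's inequality applied to $v(R)=\int_R^\infty|v'|$, and the definition of $F$, give
\begin{equation}\label{basic}
H\le CE\le C,\qquad RF'(R)=|\partial\B_1|\,R^aH(R)^{\frac{q-1}p},\qquad F(R)\le CR^a .
\end{equation}
Also $\int|x|^{2-s}v^q\,dx=|\partial\B_1|\int_0^\rho H^{q/p}R\,dR\le CW$. Using $(v+c)^q\le v^q+C(cv^{q-1}+c^q)$, we deduce from \eqref{PS} and \eqref{HL} that
\[
(KE(0))^{\frac qp}\le1-\alpha+CW,\qquad\int_{\R^n}\frac{v^q}{|x|^s}\,dx\geq1-C\left(W+cF(\rho)+c^q\right).
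\]
Hence
\begin{equation}\label{defect}
\alpha+T\le C\left(W+cF(\rho)+c^q\right).
\end{equation}
We take $t_0$ so small that $c\le\rho^2$. As $W\le C\rho^2$, it follows that
\begin{equation}\label{small}
T\le C\rho^2,\qquad\tfrac12\le KE(0)\le2 .
\end{equation}

\step{3.2} There is $\mu\in(0,\rho)$ such that, for all $R\geq\mu$,
\begin{gather}
E(R)\le C\left(T+(\mu/R)^\gamma\right),\qquad F(R)\le C\left(\mu^a+T^{\frac{q-1}p}R^a\right),\label{upper}\\
(\mu/R)^\gamma\le C\left(T+H(R)\right)\le C\left(T+t^pR^{-p\sigma}\right).\label{lower}
\end{gather}

\begin{proof}
Put $f(R)=R^{-a}F(R)$ and $G=f^{p'}$. These functions are bounded. Given $R>0$ and $\eta\in(0,1)$, let $\tau=\eta R^{-a}G(R)^{1/p}$, and define
\[
w=v-v(R)+\tau\ \text{ in }\B_R,\qquad w=\tau(R/|x|)^\gamma\ \text{ outside }\B_R .
\]
Below, $E,F,G,H$ are evaluated at $R$. We have $\int|\nabla w|^p=E(0)-E+C\eta^pG$, so by \eqref{small}
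\[
\left(K\int_{\R^n}|\nabla w|^p\,dx\right)^{\frac qp}\le(KE(0))^{\frac qp}-C^{-1}E+C\eta^pG .
\]
Inequality \eqref{eucl} applied to $\min\{v,v(R)\}$ gives $\int_{|x|>R}v^q|x|^{-s}dx\le(KE)^{q/p}$. In $\B_R$, convexity gives $w^q\geq v^q+q(\tau-v(R))v^{q-1}$. Since $\tau F=\eta G$ and $v(R)F=H^{1/p}G^{1/p'}$, we obtain
\[
\int_{\R^n}\frac{w^q}{|x|^s}\,dx\geq\int_{\R^n}\frac{v^q}{|x|^s}\,dx-(KE)^{\frac qp}+q\eta G-qH^{\frac1p}G^{\frac1{p'}} .
\]
We apply \eqref{eucl} to $w$ and fix $\eta$ small. This gives
\[
E+G\le C\left(T+H^{\frac1p}G^{\frac1{p'}}+E^{\frac qp}\right).
\]
By Young's inequality and $H\le CE$, there is a constant $e_0\in(0,1/(2K))$ such that
\begin{equation}\label{EG}
E\le C(T+G)\quad\text{and}\quad G\le C(T+H)\qquad\text{whenever }E(R)\le e_0 .
\end{equation}

Let $e\in(0,e_0]$ be a constant to be chosen, and pick $\mu\in(0,\rho)$ with $E(\mu)=e$. By \eqref{small}, we can make $T/e$ as small as we wish by decreasing $\rho$ once $e$ is fixed. Put $\ell=(q-1)/(p-1)>1$. For $R\geq\mu$, \eqref{basic} and \eqref{EG} give $G\le Ce$ and
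\begin{equation}\label{ode}
Rf'+af=R^{1-a}F'\le C\left(T^{\frac{q-1}p}+f^\ell\right).
\end{equation}
Fix $a'\in(a/\ell,a)$, and then fix $e$ so small that $Cf^{\ell-1}\le a-a'$ in \eqref{ode}. Then $Rf'+a'f\le CT^{(q-1)/p}$, and so
\[
f(R)\le C\left((\mu/R)^{a'}+T^{\frac{q-1}p}\right).
\]
We insert this in \eqref{ode} and integrate $F'$ from $\mu$ to $R$. Since $a'\ell>a$ and $F(\mu)\le C\mu^a$, we get the bound on $F$ in \eqref{upper}. It implies $G\le C((\mu/R)^\gamma+T)$, and the bound on $E$ follows from \eqref{EG}.

Next, \eqref{EG} at $R=\mu$ gives $G(\mu)\geq e/C$. Since $F$ is nondecreasing, $G(R)\geq(\mu/R)^\gamma G(\mu)$. With \eqref{EG}, this proves the first inequality in \eqref{lower}. The second follows from $v(R)^m|\B_R|\le t^m$.
\end{proof}

\step{3.3} Inequality \eqref{power} holds in the stated range.

\begin{proof}
Since $T$ is small and $H(\rho)=0$, taking $R=\mu$ and $R=\rho$ in \eqref{lower} gives
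\begin{equation}\label{mu}
\mu^\sigma\le Ct,\qquad\mu^\gamma\le C\rho^\gamma T .
\end{equation}
By \eqref{upper} and Young's inequality,
\[
cF(\rho)\le C\left(c\mu^a+c^q+T^{\frac qp}\right),\qquad W\le C(\rho^2T+I),
\]
where $I=\mu^2+\int_\mu^\rho(\mu/R)^\gamma R\,dR$. By \eqref{mu} we have both
\[
c\mu^a\le C_\rho t^{\frac n{m\sigma}}\qquad\text{and}\qquad c\mu^a\le c^p+\mu^\gamma\le C_\rho t^p+C\rho^\gamma T .
\]
In all cases $\Theta\le q$ and $\Theta\le\max\{p,n/(m\sigma)\}$. For small $\rho$, the terms containing $T$ can be absorbed in \eqref{defect}, and we get
\begin{equation}\label{final}
\alpha+T\le CI+C_\rho t^\Theta .
\end{equation}
It remains to estimate $I$.

\smallskip\noindent{\it Case 3.3.1:} $\gamma<2$. Then $I\le C\mu^\gamma\rho^{2-\gamma}\le C\rho^2T$, which is absorbed.

\smallskip\noindent{\it Case 3.3.2:} $\gamma>2$ and $m\geq m_0$. Then $I\le C\mu^2\le Ct^{2/\sigma}\le Ct^\Theta$.

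\smallskip\noindent{\it Case 3.3.3:} $\gamma=2$ and $m>m_0$. Then $n/m<2$, and $I\le C\mu^2|\log\mu|\le C\mu^{n/m}\le Ct^\Theta$.

\smallskip\noindent{\it Case 3.3.4:} $\gamma=2$ and $m=m_0\le p$. Here $\Theta=p=2/\sigma$, and
\[
R^2H(R)=\left(R^nv(R)^m\right)^{p/m}\le Ct^{p-m}R^nv(R)^m .
\]
By \eqref{lower} and \eqref{mu}, $I\le\mu^2+C\int_0^\rho(T+H)R\,dR\le Ct^p+C\rho^2T$. The last term is absorbed.

\smallskip\noindent{\it Case 3.3.5:} either $\gamma>2$ and $m<m_0$, or the parameters are exceptional. Take $\beta=2$ in the first situation and any $\beta\in(0,2)$ in the second. Then $\beta<\gamma$ and $I\le C_\beta\mu^\beta$. For small $\eta>0$, use \eqref{lower} with $R=\eta\mu^{1-\beta/\gamma}$. By \eqref{mu}, we have $R\geq\mu$ if $t_0$ is small enough. We get
\[
\eta^{-\gamma}\mu^\beta\le CT+C_\eta t^p\mu^{-p\sigma(1-\beta/\gamma)} .
\]
Distinguishing which term on the right is larger, we find
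\[
\mu^\beta\le C\eta^\gamma T+C_\eta t^{\theta(\beta)},\qquad\theta(\beta)=\frac{\beta p\gamma}{\beta\gamma+p\sigma(\gamma-\beta)} .
\]
For small $\eta$, the first term is absorbed in \eqref{final}. If $\gamma>2$, then $\theta(2)=\Theta$. If $\gamma=2$, then $\theta(\beta)\to p=\Theta$ as $\beta\to2$. This completes the step.
\end{proof}

\step{3.4} If $S:=\Scal_g(x_0)>0$, then \eqref{power} fails for all other $\theta$.

\begin{proof}
The test functions are weighted versions of those in \cite{Druet98,FJWX,ZZ}. By \cite{Aubin,Talenti} and \cite[Theorem 3.1]{GY}, equality in \eqref{eucl} is attained by
\[
U(x)=b\left(1+|x|^{\frac{p-s}{p-1}}\right)^{-\frac{n-p}{p-s}} .
\]
Choose $b>0$ so that $\int U^q|x|^{-s}dx=K\int|\nabla U|^pdx=1$. At infinity, $U$ and $|\nabla U|$ are comparable to $|x|^{-\gamma}$ and $|x|^{-\gamma-1}$. In particular $\int U^{q-1}|x|^{-s}dx<\infty$, and $\int_{|x|>R}U^q|x|^{-s}dx\le CR^{-\gamma q/p}$. Put
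\[
A_1(R)=K\int_{\B_R}|x|^2|\nabla U|^p\,dx,\qquad A_2(R)=\int_{\B_R}|x|^{2-s}U^q\,dx .
\]
If $\gamma>2$, both have finite limits. Multiplying the equation $-K(r^{n-1}|U'|^{p-2}U')'=r^{n-1-s}U^{q-1}$ by $r^3U'$ and integrating by parts then gives
\[
A_2(\infty)=\frac qp\cdot\frac{n+2-3p}{n+2-s}\,A_1(\infty)<\frac qpA_1(\infty).
\]
If $\gamma=2$, then $A_2$ is bounded and $A_1(R)\geq C^{-1}\log R$ for large $R$. If $\gamma<2$, then $A_2(R)\le CR^{2-\gamma}$.

From now on $\mu$ and $\rho$ are free parameters, with $\rho$ small and $R=\rho/\mu$ large. With $r=d_g(\cdot,x_0)$, let
\[
u=\mu^{-a}\left(U(r/\mu)-U(R)\right)_+ .
\]
The geodesic sphere of radius $r$ has area $\left(1-\frac S{6n}r^2+O(r^3)\right)|\partial\B_r|$. In $\B_R$ we have $(U-U(R))^q\geq U^q-qU(R)U^{q-1}$. Hence
\begin{align*}
K\|\nabla u\|_p^p&\le1-\tfrac S{6n}(1-C\rho)\mu^2A_1(R),\\
\|u\|_{q,s}^q&\geq1-\tfrac S{6n}(1+C\rho)\mu^2A_2(R)-CR^{-\gamma}.
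\end{align*}
Write $\cA(u)=\|u\|_{q,s}^q-(K\|\nabla u\|_p^p)^{q/p}$. Since $\mu^2A_1(R)\le\rho^2$, we obtain
\begin{equation}\label{gain}
\cA(u)\geq-CR^{-\gamma}+\begin{cases}C^{-1}\mu^2&\text{if }\gamma>2,\\ C^{-1}\mu^2\log R&\text{if }\gamma=2,\\0&\text{if }\gamma<2.\end{cases}
\end{equation}
Direct integration gives
\begin{equation}\label{norm}
\|u\|_m\le C\mu^\sigma\times\begin{cases}1&\text{if }m>m_0,\\(\log R)^{1/m}&\text{if }m=m_0,\\R^{\sigma-\gamma/p}&\text{if }m<m_0.\end{cases}
\end{equation}

Suppose that \eqref{power} holds. By the mean value theorem, $\cA(w)\le C\|w\|_m^\theta$ whenever $\|w\|_{q,s}$ and $K\|\nabla w\|_p^p$ lie in $[1/2,2]$. We test this in three ways.

First, fix $\rho$ and take $w=u+c$ with a small constant $c>0$. Since $(u+c)^q\geq u^q+\frac12(qcu^{q-1}+c^q)$, we have
\[
\cA(u+c)\geq C^{-1}(c\mu^a+c^q)-C_\rho\mu^\gamma .
\]
Letting $\mu\to0$ and then $c\to0$ gives $\theta\le q$. Next take $c=L\mu^{\sigma'}$, where $\sigma'=\min\{\sigma,\gamma/p\}$ and $L$ is large and fixed. As $a+\sigma'\le\gamma$, we get $\cA(w)\geq\mu^{a+\sigma'}$, while $\|w\|_m=O(\mu^{\sigma'}|\log\mu|)$. Hence $\theta\le1+a/\sigma'$. This number is $n/(m\sigma)$ if $m\geq m_0$, and $p$ otherwise. When $\gamma\le2$ we conclude that $\theta\le\Theta$, because $m\geq m_0$ then implies $n/m\le2$.

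Second, if $\gamma>2$, take $w=u$ and $R=L\mu^{-2/\gamma}$ with $L$ large and fixed. Then $\rho=\mu R\to0$ as $\mu\to0$, and $\cA(u)\geq C^{-1}\mu^2$. By \eqref{norm}, $\theta\sigma\le2$ if $m\geq m_0$, and $\theta\left(\sigma(1-2/\gamma)+2/p\right)\le2$ if $m<m_0$. Again $\theta\le\Theta$.

Third, if the parameters are exceptional, take $w=u$ with $\rho$ fixed. As $\mu\to0$, \eqref{gain} gives $\cA(u)\geq C^{-1}\mu^2|\log\mu|$, while \eqref{norm} gives $\|u\|_m^p=o(\mu^2|\log\mu|)$. This excludes $\theta=\Theta=p$, and Theorem \ref{th3} is proved.
\end{proof}

The second family also satisfies $\int_Mr^{2-p+\epsilon}u^p\,dv_g\le C\rho^\epsilon\mu^2=o(\mu^2)$ for every $\epsilon>0$. So the exponent $2-kp$ in \eqref{main+} cannot be increased when $k=1$, $n>3p-2$ and $\Scal_g(x_0)>0$.

\section{Appendix}

The two lemmas used in Step 2.2 are due to Lions \cite{Lions}. We include proofs that cover both choices of $D^k$. Here $s=0$ and $q=p^\star$.

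\begin{lemma}\label{atoms}
Let $\nu,\lambda$ be finite nonnegative Borel measures on $M$ or $\R^n$ such that $(\int|\varphi|^qd\nu)^{p/q}\le C\int|\varphi|^pd\lambda$ for all $\varphi\in C_c^\infty$. Then $\nu$ is purely atomic.
\end{lemma}

\begin{proof}
By approximation, $\nu(A)\le C\lambda(A)^{q/p}$ for all Borel sets $A$. For any $\eta>0$, the complement of the countable set of atoms of $\lambda$ can be split into pieces of $\lambda$-measure at most $\eta$. Its $\nu$-measure is thus $O(\eta^{q/p-1})$, hence zero.
\end{proof}

\begin{lemma}\label{lions}
Let $v_i\in C_c^\infty(\R^n)$ satisfy $\|v_i\|_q\to1$ and $K\|D^kv_i\|_p^p\to1$. There are $z_i\in\R^n$ and $\mu_i>0$ such that a subsequence of $\mu_i^av_i(z_i+\mu_i\,\cdot)$ converges in $L^q(\R^n)$.
\end{lemma}

\begin{proof}
After normalizing, translating and dilating, we may assume that $\|v_i\|_q=1$ and
\[
\sup_z\int_{\B_1(z)}|v_i|^q\,dx=\int_{\B_1}|v_i|^q\,dx=\frac12 .
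\]
For $j\le k$, the derivatives $\partial^jv_i$ are bounded in $L^{p_j}$, where $1/p_j=1/p-(k-j)/n$. Along a subsequence, $v_i\to V$ a.e.\ and locally in $H_{k-1}^p$, with $\partial^jV\in L^{p_j}$, and $|v_i|^qdx$ converges vaguely to a measure $\nu$.

Let $0\le\psi\le1$ be smooth, equal to $1$ on $\B_R(z)$ and supported in $\B_{2R}(z)$, with $|\partial^j\psi|\le CR^{-j}$. By Leibniz's rule and H\"older's inequality,
\[
\limsup_{i\to\infty}\|D^k(\psi v_i)-\psi D^kv_i\|_p\le C\sum_{j<k}\|\partial^jV\|_{L^{p_j}(\B_{2R}(z)\setminus\B_R(z))}.
\]
The right-hand side tends to $0$ both as $R\to0$ and as $R\to\infty$. Apply \eqref{eucl} to $\psi v_i$ and to $(1-\psi)v_i$, add, and use $\psi^p+(1-\psi)^p\le1$. In the two limits we get
\[
\tau^{p/q}+(1-\tau)^{p/q}\le1\qquad\text{for }\tau=\nu(\{z\})\text{ and for }\tau=\nu(\R^n).
\]
So both numbers lie in $\{0,1\}$. Since $\nu(\{z\})\le1/2\le\nu(\R^n)$, the measure $\nu$ has mass $1$ and no atom.

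By the Brezis--Lieb lemma, $|v_i-V|^qdx$ converges vaguely to $\nu'=\nu-|V|^qdx$. Applying \eqref{eucl} to $\varphi(v_i-V)$ shows that Lemma \ref{atoms} applies to $\nu'$, with $\lambda$ a vague limit of $|D^k(v_i-V)|^pdx$. As $\nu'$ has no atom, it vanishes. Hence $\|V\|_q=1$, and $v_i\to V$ in $L^q$.
\end{proof}

\end{document}
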